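# REVERSIBILITY OF CHORDAL SLE VIA HITTING PROBABILITIES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the reversibility of chordal $\mathrm{SLE}_\kappa$ for $\kappa\in(0,4]$, by showing that the traces in the two directions hit each compact set with the same probability.

**1. Introduction.** Chordal $\mathrm{SLE}_\kappa$, defined by Schramm [11], is a random curve joining two boundary points of a simply connected domain. The two points play different roles in the definition. Rohde and Schramm [10] conjectured that for $\kappa\le 8$ they can nevertheless be exchanged without changing the law of the trace.

Zhan [13] proved this for $\kappa\in(0,4]$. He starts from a local martingale $M$ with two time variables, which expresses the local commutation, in the sense of Dubédat [2], of two SLEs aimed at each other. He bounds $M$, patches its values into bounded martingales, and takes a weak limit of the resulting couplings. A variant of this construction is in [3]. Lawler and Yearwood [6] shortened the passage from local commutation to reversibility. They condition on the total capacity, interpolate between the two directions, and control the error by estimates for Bessel processes and Loewner maps. Miller and Sheffield [7, 8] use the Gaussian free field, and also cover $\kappa\in(4,8)$. Another route is the uniqueness of generalized restriction measures, proved by Cai and Gao [1] for $\kappa\in(8/3,4]$ and by Xie [12] for $\kappa\in(0,4]$. Xie's proof uses the Brownian loop measure, the restriction formula for $\mathrm{SLE}_\kappa(\rho)$ and a moment argument for random conformal maps.

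We show that reversibility follows from local commutation by computing one expectation in two orders. Let $\beta_1$ and $\beta_2$ be independent $\mathrm{SLE}_\kappa$ traces, from $a$ to $b$ and from $b$ to $a$. The weight $M$ is defined for any two disjoint initial pieces of them. If either piece is frozen, weighting by $M$ turns the other trace into an $\mathrm{SLE}_\kappa$ in the complement of the frozen piece, aimed at its tip.

Now take compact sets $K$ and $L$ in the domain, with $K$ in the interior of $L$. Stop $\beta_1$ when it hits $K$, and $\beta_2$ when it hits $L$. Let $X$ be the weight of the two stopped curves, with $X=0$ if they meet or if one of them misses its set. Integrating first over $\beta_2$ gives the probability that an SLE aimed at a point of $K$ enters $L$, which is $1$. Integrating first over $\beta_1$ gives some other probability, which is at most $1$. Hence
$$\mathbf P[\beta_1\text{ hits }K]=\mathbf E[X]\le \mathbf P[\beta_2\text{ hits }L].$$
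Shrinking $L$ to $K$ and exchanging the two traces shows that the hitting probabilities agree, and these determine the law. No global coupling, interpolation or quantitative estimate is needed.

To our knowledge this comparison is new. Its ingredients are not. The weight $M$ is that of [13] in other coordinates, and its symmetry is the commutation relation of [2, 3]. The calculations in Lemma 2.1 and (4.2)–(4.4) are due to Lawler, Schramm and Werner [5], who also identified the law of $\mathrm{SLE}_{8/3}$ through its hitting probabilities. We prove all that we need about $M$. Apart from textbook complex analysis and stochastic calculus, only Propositions 2.1–2.3 are quoted.

The assumption $\kappa\le4$ guarantees that an SLE aimed at the tip of a slit does not touch the slit on its way. So the weight $M$ describes its whole course.

Section 2 recalls the background and states the theorem. In Section 3 we define $M$ and prove that it is symmetric. In Section 4 we find the effect of weighting by $M$. The comparison is carried out in Section 5.

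**2. Slits and chordal SLE.** Let $\mathbb H=\{z:\operatorname{Im}z>0\}$. A *slit* is a simple curve $\beta$, defined on $[0,T]$ or $[0,T)$, with $\beta(0)=0$ and $\beta(t)\in\mathbb H$ for $t>0$. In the first case we call the slit *finite*, call $\beta(T)$ its *tip*, and identify it with its image. We allow $T=0$ in this case. Let $\varphi_t$ be the conformal map from $\mathbb H\setminus\beta([0,t])$ onto $\mathbb H$ with
$$\varphi_t(z)=z+\frac{c(t)}z+O(z^{-2}),\qquad z\to\infty .$$
The number $c(t)$ is the (half-plane) *capacity* of $\beta([0,t])$.

PROPOSITION 2.1. *The function $c$ is continuous and strictly increasing. There is a continuous real function $\xi$ such that, for each $t$, $\varphi_t(z)\to\xi(t)$ if and only if $z\to\beta(t)$. If $c$ is $C^1$, then*
$$\partial_t\varphi_t(z)=\frac{c'(t)}{\varphi_t(z)-\xi(t)}.\tag{2.1}$$

PROOF. See Section 4.1 of [4]. □

We call $\xi$ the *driving function* of $\beta$. If $c(t)=2t$, we say that $\beta$ is *parametrized by capacity*. Such a slit is determined by $\xi$ through (2.1).

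PROPOSITION 2.2. *Let $\beta$ be a slit parametrized by capacity. Let $\Omega\subset\mathbb H$ be a domain that contains a half-disc centered at $0$ and all $\beta(t)$, $t>0$. Let $W$ map $\Omega$ conformally into $\mathbb H$, with real boundary values near $0$ and $W(0)=0$. Let $\widetilde\varphi_t$, $\widetilde c$ and $\widetilde\xi$ be the maps, capacity and driving function of the slit $W\circ\beta$, and put*
$$h_t=\widetilde\varphi_t\circ W\circ\varphi_t^{-1}.$$
*Then $h_t(w)$ extends by reflection to a neighborhood of the graph of $\xi$, where it is continuous in $(t,w)$ and analytic in $w$. Moreover, $h_t(\xi(t))=\widetilde\xi(t)$, $h_t'(\xi(t))>0$, and*
$$\widetilde c(t)=\int_0^t2h_s'(\xi(s))^2\,ds.\tag{2.2}$$

PROOF. See Section 4.6 of [4], or Section 5 of [5]. □

In this setting we write $C_m=C_m(t)=h_t^{(m)}(\xi(t))$ for $m=1,2,3$.

LEMMA 2.1. *Near the graph of $\xi$, the function $h_t(w)$ and its $w$-derivatives are $C^1$ in $t$, and*
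$$(\partial_th_t)(\xi(t))=-3C_2,\qquad(\partial_th_t')(\xi(t))=\frac{C_2^2}{2C_1}-\frac43C_3.\tag{2.3}$$

PROOF. For $w\in\mathbb H$ near $\xi(t)$, the chain rule, (2.1) and (2.2) give
$$\partial_th_t(w)=\frac{2C_1^2}{h_t(w)-h_t(\xi(t))}-\frac{2h_t'(w)}{w-\xi(t)}.$$
With $x=w-\xi(t)$, the right-hand side equals
$$\Big[\frac{2C_1}x-C_2+\Big(\frac{C_2^2}{2C_1}-\frac{C_3}3\Big)x\Big]-\Big[\frac{2C_1}x+2C_2+C_3x\Big]+O(x^2).$$
The poles cancel, so this function is analytic in $w$ and jointly continuous near the graph of $\xi$. The equation, integrated in $t$, therefore extends there by analytic continuation. The coefficients of $1$ and $x$ give (2.3). □

From now on $\kappa\in(0,4]$.

PROPOSITION 2.3. *Let $B$ be a standard Brownian motion. Almost surely $\sqrt\kappa B$ is the driving function of a slit $\beta(t)$, $0\le t<\infty$, parametrized by capacity, and $\beta(t)\to\infty$ as $t\to\infty$.*

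PROOF. See Theorems 5.1, 6.1 and 7.1 of [10]. □

This $\beta$ is the *standard* $\mathrm{SLE}_\kappa$ trace. Let $D\subsetneq\mathbb C$ be a simply connected domain with distinct prime ends $a$ and $b$. An $\mathrm{SLE}_\kappa(D;a\to b)$ trace is the image of $\beta$ under a conformal map from $(\mathbb H;0,\infty)$ onto $(D;a,b)$. By Brownian scaling, the choice of map affects its law only by a linear change of time. The points visited at times $0<t<\infty$ form a relatively closed subset of $D$. We say that the trace *hits* a set if it visits that set at a finite time.

THEOREM 2.1. *Let $\kappa\in(0,4]$. If $\gamma_1$ is an $\mathrm{SLE}_\kappa(D;a\to b)$ trace and $\gamma_2$ is an $\mathrm{SLE}_\kappa(D;b\to a)$ trace, then the random sets $\gamma_1((0,\infty))$ and $\gamma_2((0,\infty))$ have the same law.*

**3. The weight of two slits.** Let $J(z)=-1/z$. This is a conformal involution of $\mathbb H$ that exchanges $0$ and $\infty$. For a conformal map $f$ we write
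$$f^*=J\circ f\circ J,\qquad Sf=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2.$$

The *centered map* of a finite slit $A=\beta([0,t])$ is $f_A=\varphi_t-\xi(t)$. It sends the tip $p$ of $A$ to $0$. So $f_A^*$ maps $\mathbb H\setminus J(A)$ conformally onto $\mathbb H$ and sends $J(p)$ to $\infty$. From $f_A(z)=z-\xi+c/z+O(z^{-2})$, where $\xi=\xi(t)$ and $c$ is the capacity of $A$, we get
$$f_A^*(z)=z-\xi z^2+(\xi^2-c)z^3+O(z^4),\qquad z\to0.$$
Hence
$$f_A^*(0)=0,\qquad (f_A^*)'(0)=1,\qquad Sf_A^*(0)=-6c.\tag{3.1}$$

Let
$$\alpha=\frac{6-\kappa}{2\kappa},\qquad\lambda=(8-3\kappa)\alpha .$$
Let $A_1$ and $A_2$ be finite slits with $A_1\cap J(A_2)=\varnothing$. This condition is symmetric in the two slits. Parametrize $A_1$ by capacity on $[0,t_1]$, and apply Proposition 2.2 to it with $W=f_{A_2}^*$. We define
$$M(A_1,A_2)=h_{t_1}'(\xi(t_1))^\alpha\exp\Big(\frac\lambda6\int_0^{t_1}Sh_s(\xi(s))\,ds\Big).\tag{3.2}$$
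If $A_1\cap J(A_2)\ne\varnothing$, we set $M(A_1,A_2)=0$. The function $M$ is nonnegative. It is Borel measurable, being built from normalized Riemann maps by compositions, limits and integrals.

LEMMA 3.1. *For all finite slits $A_1$ and $A_2$, we have $M(A_1,A_2)=M(A_2,A_1)$.*

PROOF. We may assume that $A_1\cap J(A_2)=\varnothing$. Write $A_j=\beta_j([0,t_j])$, with $\beta_j$ parametrized by capacity. Fix $(s_1,s_2)\in[0,t_1]\times[0,t_2]$, and let $f_j$ be the centered map of $\beta_j([0,s_j])$. For $\{j,k\}=\{1,2\}$, let $F_j$ and $c_j(s_1,s_2)$ be the centered map and the capacity of the slit $f_k^*(\beta_j([0,s_j]))$, and put
$$G_j=F_j\circ f_k^*\circ f_j^{-1}.$$
If Proposition 2.2 is applied to $\beta_j$ and $W=f_k^*$, then $G_j(z)=h_{s_j}(z+\xi(s_j))-\widetilde\xi(s_j)$.

Both $F_1\circ f_2^*$ and $F_2^*\circ f_1=(F_2\circ f_1^*)^*$ map
$$\mathbb H\setminus\big(\beta_1([0,s_1])\cup J(\beta_2([0,s_2]))\big)$$
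conformally onto $\mathbb H$, sending $\beta_1(s_1)$ to $0$ and $J(\beta_2(s_2))$ to $\infty$. So there is a number $N=N(s_1,s_2)>0$ with
$$F_1\circ f_2^*=N\cdot(F_2^*\circ f_1).$$
Conjugating by $J$ gives $F_1^*\circ f_2=N^{-1}\cdot(F_2\circ f_1^*)$. These two identities say that $G_1=NF_2^*$ and $G_2=NF_1^*$. By (3.1),
$$G_1'(0)=G_2'(0)=N,\qquad SG_1(0)=-6c_2,\qquad SG_2(0)=-6c_1.\tag{3.3}$$
By Proposition 2.2, $N$ is continuous in each variable, hence jointly measurable, and
$$c_2(s_1,t_2)=\int_0^{t_2}2N(s_1,s_2)^2\,ds_2.$$
Substituting this and (3.3) into (3.2), we obtain
$$M(A_1,A_2)=N(t_1,t_2)^\alpha\exp\Big(-2\lambda\int_0^{t_1}\!\!\int_0^{t_2}N(s_1,s_2)^2\,ds_2\,ds_1\Big).$$
In the same way, $M(A_2,A_1)$ equals this expression with the two integrals interchanged. □

**4. Weighted SLE.** The next theorem computes the mean of $M$ when one slit is fixed and the other is an SLE stopped at a hitting time. The compact set in it is allowed to meet $J(A)$.

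THEOREM 4.1. *Let $A$ be a finite slit with tip $p$, and let $K\subset\mathbb H$ be compact. Let $\beta$ be a standard $\mathrm{SLE}_\kappa$ trace, and let $T_K\in(0,\infty]$ be the first time that it hits $K$. Let $\gamma$ be an $\mathrm{SLE}_\kappa(\mathbb H\setminus J(A);0\to J(p))$ trace. Then*
$$\mathbf E\big[M(\beta([0,T_K]),A);\,T_K<\infty\big]=\mathbf P[\gamma\text{ hits }K].\tag{4.1}$$

PROOF. Let $T\in(0,\infty]$ be the first time that $\beta$ hits $J(A)$. For $t<T$ we use the notation of Proposition 2.2, with $W=f_A^*$ and $\xi=\sqrt\kappa B$. Put $M_t=M(\beta([0,t]),A)$. By (3.1), $M_0=1$.

Since $h_t$ is adapted and $C^1$ in $t$, Itô's formula and (2.3) give
$$d\widetilde\xi=C_1\,d\xi+\Big(\frac\kappa2-3\Big)C_2\,dt,\tag{4.2}$$
$$dC_1=C_2\,d\xi+\Big(\frac{C_2^2}{2C_1}+\Big(\frac\kappa2-\frac43\Big)C_3\Big)dt.\tag{4.3}$$
As $\frac12+\frac\kappa2(\alpha-1)=\frac{8-3\kappa}4$, it follows from (4.3) that
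$$\frac{d(C_1^\alpha)}{C_1^\alpha}=\alpha\frac{C_2}{C_1}\,d\xi+\alpha(8-3\kappa)\Big(\frac{C_2^2}{4C_1^2}-\frac{C_3}{6C_1}\Big)dt.$$
The last term equals $-\frac\lambda6Sh_t(\xi(t))\,dt$. So by (3.2),
$$dM_t=\alpha\frac{C_2}{C_1}M_t\,d\xi,\qquad t<T.\tag{4.4}$$

Next we localize. For a slit $\eta$ and an integer $n\ge1$, let $R_n(\eta)$ be the first time $t$ at which either $\eta(t)$ is within spherical distance $1/n$ of $J(A)$, or $M(\eta([0,t]),A)\ge n$. The piece of $\eta$ selected by this rule does not depend on the parametrization, nor on how $\eta$ continues afterward. The times $R_n(\beta)$ and $R_n(\gamma)$ are finite, because $\beta$ and $\gamma$ tend to the points $\infty$ and $J(p)$ of $J(A)$. The function $t\mapsto M(\eta([0,t]),A)$ is continuous as long as $\eta$ has not hit $J(A)$, and by Proposition 2.3 the trace $\gamma$ does not hit $J(A)$ at any finite time. Therefore
$$R_n(\beta)<T,\qquad R_n(\beta)\uparrow T,\qquad R_n(\gamma)\uparrow\infty.\tag{4.5}$$

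Fix $n$ and write $R=R_n(\beta)$. By (4.4), $M_{t\wedge R}$ is a local martingale with values in $(0,n]$. So it is a bounded martingale, and $d\mathbf Q=M_R\,d\mathbf P$ defines a probability measure. By Girsanov's theorem ([9], Chapter VIII), the process
$$\xi(t)-\kappa\alpha\int_0^t\frac{C_2}{C_1}\,ds,$$
stopped at $R$, is a $\mathbf Q$-local martingale. Since $\kappa\alpha=3-\kappa/2$, (4.2) shows that $\widetilde\xi(t\wedge R)$ is also a $\mathbf Q$-local martingale. By (2.2), its quadratic variation is $\kappa\,\widetilde c(t\wedge R)/2$. The Dambis–Dubins–Schwarz theorem ([9], Chapter V) now gives a $\mathbf Q$-Brownian motion $\widehat B$, on an enlarged space, such that
$$\widetilde\xi(t)=\sqrt\kappa\,\widehat B(\widetilde c(t)/2),\qquad t\le R.$$

Let $\widehat\beta$ be the standard trace driven by $\sqrt\kappa\widehat B$. A slit parametrized by capacity is determined by its driving function, so $W(\beta(t))=\widehat\beta(\widetilde c(t)/2)$ for $t\le R$. Thus $\beta([0,R])$ is the initial piece of $W^{-1}\circ\widehat\beta$ selected by the rule $R_n$. But $W^{-1}\circ\widehat\beta$ is an $\mathrm{SLE}_\kappa(\mathbb H\setminus J(A);0\to J(p))$ trace under $\mathbf Q$. Hence
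$$\mathbf P\big[\gamma([0,R_n(\gamma)])\cap K\ne\varnothing\big]=\mathbf Q[T_K\le R]=\mathbf E\big[M_{T_K};\,T_K\le R_n(\beta)\big],$$
where the second equality is optional stopping.

Let $n\to\infty$. By (4.5) and monotone convergence,
$$\mathbf P[\gamma\text{ hits }K]=\mathbf E[M_{T_K};\,T_K<T].$$
This is (4.1), because $M(\beta([0,T_K]),A)=0$ when $T\le T_K<\infty$. □

**5. Hitting probabilities.**

PROOF OF THEOREM 2.1. Let $\beta_1$ and $\beta_2$ be independent standard $\mathrm{SLE}_\kappa$ traces. If $V$ maps $(\mathbb H;0,\infty)$ conformally onto $(D;a,b)$, we may take $\gamma_1=V\circ\beta_1$ and $\gamma_2=V\circ J\circ\beta_2$. So it is enough to show that
$$\Gamma_1=\beta_1((0,\infty))\qquad\text{and}\qquad\Gamma_2=J(\beta_2((0,\infty)))$$
have the same law.

Let $K$ and $L$ be compact subsets of $\mathbb H$, with $K$ contained in the interior of $L$. Consider the events
$$\mathcal E_1=\{\Gamma_1\cap K\ne\varnothing\},\qquad\mathcal E_2=\{\Gamma_2\cap L\ne\varnothing\}.$$
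On $\mathcal E_1$, let $A_1$ be $\beta_1$ stopped when it first hits $K$. On $\mathcal E_2$, let $A_2$ be $\beta_2$ stopped when it first hits $J(L)$. Using Lemma 3.1, define
$$X=M(A_1,A_2)=M(A_2,A_1)\quad\text{on }\mathcal E_1\cap\mathcal E_2,$$
and $X=0$ elsewhere.

First condition on $\beta_2$. On $\mathcal E_2$, Theorem 4.1, applied to the slit $A_2$ and the set $K$, shows that $\mathbf E[X\mid\beta_2]$ is a probability. Thus
$$\mathbf E[X\mid\beta_2]\le\mathbf 1_{\mathcal E_2}.\tag{5.1}$$

Now condition on $\beta_1$. On $\mathcal E_1$, the tip $p$ of $A_1$ lies in $K$. By Theorem 4.1, applied to the slit $A_1$ and the set $J(L)$, $\mathbf E[X\mid\beta_1]$ is the probability that an $\mathrm{SLE}_\kappa(\mathbb H\setminus J(A_1);0\to J(p))$ trace hits $J(L)$. By Propositions 2.1 and 2.3, this trace converges to $J(p)$, which is an interior point of $J(L)$. So it hits $J(L)$ almost surely, and
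$$\mathbf E[X\mid\beta_1]=\mathbf 1_{\mathcal E_1}.\tag{5.2}$$

Since $X\ge0$, we may take expectations in (5.1) and (5.2), and get
$$\mathbf P[\Gamma_1\cap K\ne\varnothing]=\mathbf E[X]\le\mathbf P[\Gamma_2\cap L\ne\varnothing].$$
Take $L$ to be the closed $\varepsilon$-neighborhood of $K$, and let $\varepsilon\downarrow0$. Since $\Gamma_2$ is closed in $\mathbb H$, this gives
$$\mathbf P[\Gamma_1\cap K\ne\varnothing]\le\mathbf P[\Gamma_2\cap K\ne\varnothing].$$
The set $\Gamma_2$ has the law of $J(\Gamma_1)$, so the same inequality for $J(K)$ is the opposite inequality for $K$. Therefore
$$\mathbf P[\Gamma_1\cap K=\varnothing]=\mathbf P[\Gamma_2\cap K=\varnothing]\qquad\text{for every compact }K\subset\mathbb H.\tag{5.3}$$

The events $\{\Gamma\cap K=\varnothing\}$ are closed under finite intersections, and they generate the usual $\sigma$-algebra on closed subsets $\Gamma$ of $\mathbb H$. They also generate the $\sigma$-algebra used in [13], which comes from the Hausdorff metric on closures in the Riemann sphere. Indeed, every open subset of $\mathbb H$ is a countable union of compact sets, so these events make the spherical distance from each point to $\Gamma$ measurable. By (5.3) and the $\pi$–$\lambda$ theorem, $\Gamma_1$ and $\Gamma_2$ have the same law. □

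REMARK. A simple curve is determined, up to an increasing change of time, by its image and its initial point. So the time reversal of an $\mathrm{SLE}_\kappa(D;a\to b)$ trace is, after a change of time, an $\mathrm{SLE}_\kappa(D;b\to a)$ trace.

## REFERENCES

[1] CAI, G. and GAO, Y. (2025). Uniqueness of generalized conformal restriction measures and Malliavin–Kontsevich–Suhov measures for $c\in(0,1]$. Available at arXiv:2502.05890.

[2] DUBÉDAT, J. (2007). Commutation relations for Schramm–Loewner evolutions. *Comm. Pure Appl. Math.* **60** 1792–1847.

[3] DUBÉDAT, J. (2009). Duality of Schramm–Loewner evolutions. *Ann. Sci. Éc. Norm. Supér. (4)* **42** 697–724.

[4] LAWLER, G. F. (2005). *Conformally Invariant Processes in the Plane*. Amer. Math. Soc., Providence, RI.

[5] LAWLER, G. F., SCHRAMM, O. and WERNER, W. (2003). Conformal restriction: The chordal case. *J. Amer. Math. Soc.* **16** 917–955.

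[6] LAWLER, G. F. and YEARWOOD, S. (2021). A new proof of reversibility of $\mathrm{SLE}_\kappa$ for $\kappa\le4$. Available at arXiv:2111.06960.

[7] MILLER, J. and SHEFFIELD, S. (2016). Imaginary geometry II: Reversibility of $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ for $\kappa\in(0,4)$. *Ann. Probab.* **44** 1647–1722.

[8] MILLER, J. and SHEFFIELD, S. (2016). Imaginary geometry III: Reversibility of $\mathrm{SLE}_\kappa$ for $\kappa\in(4,8)$. *Ann. of Math. (2)* **184** 455–486.

[9] REVUZ, D. and YOR, M. (1991). *Continuous Martingales and Brownian Motion*. Springer, Berlin.

[10] ROHDE, S. and SCHRAMM, O. (2005). Basic properties of SLE. *Ann. of Math. (2)* **161** 883–924.

[11] SCHRAMM, O. (2000). Scaling limits of loop-erased random walks and uniform spanning trees. *Israel J. Math.* **118** 221–288.

[12] XIE, Z. (2026). Uniqueness of generalized conformal restriction measures. Available at arXiv:2611.13809.

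[13] ZHAN, D. (2008). Reversibility of chordal SLE. *Ann. Probab.* **36** 1472–1494.
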